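\documentclass{amsart}
\usepackage{amssymb, amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\BP}{\mathsf{BP}}
\newcommand{\VL}{\mathsf{V=L}}
\newcommand{\re}{\mathord{\upharpoonright}}

\begin{document}

\title{The scope of the Effros theorem, without recursion theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A separable metrizable group is Effros if all of its continuous transitive actions on non-meager separable metrizable spaces are micro-transitive. We give short proofs of three results of Andrea Medini:
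\begin{itemize}
\item $\AC$ implies that some group is not Effros,
\item $\AD$ implies that all groups are Effros,
\item $\VL$ implies that some coanalytic group is not Effros.
\end{itemize}
The novelty lies in the third proof. We obtain a discontinuous homomorphism $2^\omega\longrightarrow 2^\omega$ with coanalytic graph by sending the elements of a $\bS^1_2$ basis to branches of a tree. Neither Turing degrees nor the method of Miller and Vidny\'anszky are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section_introduction}

Our base theory is $\mathsf{ZF}+\mathsf{DC}$. We write $\AC$ for the Axiom of Choice and $\AD$ for the Axiom of Determinacy. The word ``space'' will always refer to a separable metrizable space, the word ``group'' to a topological group that is such a space, and the word ``action'' to a continuous action.

The first of the following two notions is from \cite{ancel}, and the second is from \cite{medini}.

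\begin{definition}[Ancel]
An action of a group $G$ on a space $X$ is \emph{micro-transitive} if each $x\in X$ lies in the interior of $Ux=\{gx:g\in U\}$ whenever $U$ is a neighborhood of the identity of $G$.
\end{definition}

\begin{definition}[Medini]
A group is \emph{Effros} if all of its transitive actions on non-meager spaces are micro-transitive.
\end{definition}

Polish groups are Effros by a celebrated theorem of E. G. Effros (see \cite{effros} and \cite{ancel}), and J. van Mill extended this to analytic groups in \cite{van_mill}. A. Medini then determined how much further one can go (see \cite[Corollary 3.2, Corollary 4.4, Theorem 6.2 and Corollary 6.3]{medini}).

\begin{theorem}[Medini]\label{theorem_main}
The following statements hold.
\begin{enumerate}
\item\label{item_AC} If $\AC$ holds, then there is a discontinuous homomorphism whose graph is a non-Effros group.
\item\label{item_AD} If all subsets of $\omega^\omega$ have the Baire property (in particular, if $\AD$ holds), then all groups are Effros.
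\item\label{item_L} If $\VL$ holds, then there is a discontinuous homomorphism $2^\omega\longrightarrow 2^\omega$ whose graph is a coanalytic non-Effros group.
\end{enumerate}
\end{theorem}

The purpose of this article is to give a simpler proof of Theorem \ref{theorem_main}. Its three parts will appear as Corollaries \ref{corollary_AC}, \ref{corollary_BP} and \ref{corollary_L}.

The difficult part is (\ref{item_L}), and the only earlier proof that we know of is the one in \cite{medini}. It starts from a theorem of Z. Vidny\'anszky on transfinite recursions that produce coanalytic sets (see \cite{vidnyanszky}), which systematizes a technique of A. W. Miller from \cite{miller}. That theorem is extended to several variables by means of the Spector-Gandy Theorem, and then applied to a recursion in which all elements added at a given stage have the same, arbitrarily high, Turing degree. Vidny\'anszky's theorem also underlies the recent construction of coanalytic subfields in \cite{wang}.

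Our construction runs as follows. Under $\VL$, the obvious basis $B$ of $2^\omega$ over the two-element field is $\bS^1_2$, so it is the one-to-one projection of a coanalytic set $C$. Send each $b\in B$ to the set of finite initial segments of the point of $C$ above $b$, and extend linearly. Since finitely many branches of a tree can be read off from their sum, the graph has a coanalytic definition that fits on one line (see Lemma \ref{lemma_coding}). We quote two textbook theorems: the existence of G\"odel's well-ordering, and Kond\^o's uniformization theorem. The latter serves only to make the group a graph (see Proposition \ref{proposition_no_kondo}).

Two ideas in this construction are borrowed. Uniformizing, and then coding the witnesses into the object being built, is how A. T\"ornquist turned a $\Sigma^1_2$ mad family into a $\Pi^1_1$ one in \cite{tornquist}. This is the closest precedent for our argument (see also \cite{millhouse_schembecker}, where coanalytic generating sets of cofinitary groups are obtained in a similar way). Using an independent perfect set, as in \cite{mycielski}, to control the complexity of a generated subgroup is also classical (see for example \cite{mauldin}). Our contribution is the observation that together they yield (\ref{item_L}).

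We claim no new ideas for the other two parts. For (\ref{item_AC}) we follow \cite{medini}. For (\ref{item_AD}), where \cite{medini} adapts several lemmas from \cite{van_mill}, we give a direct version of van Mill's category argument, modeled on the proof of Pettis's theorem (see \cite[Theorem 9.9]{kechris}). A different short route to the analytic case can be found in \cite{ostaszewski}.

\section{Preliminaries and terminology}\label{section_preliminaries}

We follow \cite{kechris} for descriptive set theory, and we use the basic closure properties of the projective classes without mention (see \cite[Proposition 37.1]{kechris}). The graph of a function $\varphi$ is denoted by $\Gr(\varphi)$.

When $S$ is a countably infinite set, we view $2^S$ as a compact group under coordinatewise addition modulo $2$, hence as a vector space over the two-element field. As a topological group, it is isomorphic to $2^\omega$. The subgroup $\langle A\rangle$ generated by $A\subseteq 2^S$ consists of the sums of the finite subsets of $A$. Let $\mathbf{e}_n\in 2^\omega$ be the characteristic function of $\{n\}$, and set $E=\{\mathbf{e}_n:n\in\omega\}$. Then $E$ is linearly independent and $\mathbf{e}_n\to 0$.

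Set $P=2^\omega\times 2^\omega$, and let $\pi:P\longrightarrow 2^\omega$ be the projection on the first coordinate. The $\bS^1_2$ subsets of $2^\omega$ are exactly the sets $\pi[C]$ with $C\subseteq P$ coanalytic. The two theorems mentioned in the introduction are the following. For the first, see \cite[Theorem 25.26 and Lemma 25.27]{jech}.\footnote{\,That reference works with $\omega^\omega$. Our version follows by restricting the ordering to $2^\omega$, since $\{z_n:n\in\omega\}=\{u_n:n\in\omega\}\cap 2^\omega$ is a Borel condition on $(z,u)$.} For the second, see \cite[Theorem 36.14]{kechris}.

\begin{theorem}[G\"odel, Addison]\label{theorem_godel}
Assume $\VL$. Then $2^\omega$ has a well-ordering $\prec$ of type $\omega_1$ for which the following set is $\bS^1_2$:
$$
R=\big\{(x,z)\in 2^\omega\times(2^\omega)^\omega:\{z_n:n\in\omega\}=\{y:y\prec x\}\big\}.
$$
\end{theorem}

\begin{theorem}[Kond\^o]\label{theorem_kondo}
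Every coanalytic $D\subseteq P$ has a coanalytic subset $C$ that $\pi$ maps bijectively onto $\pi[D]$.
\end{theorem}

Given a space $X$ and an open $O\subseteq X$, we say that $A\subseteq X$ is \emph{comeager in $O$} if $O\setminus A$ is meager in $X$. Let $\BP$ abbreviate ``all subsets of $\omega^\omega$ have the Baire property''. This is a consequence of $\AD$ (see \cite[Theorem 33.3]{jech}). The next fact is standard.

\begin{proposition}\label{proposition_BP}
Assume $\BP$. Then every subset $A$ of every space $X$ has the Baire property in $X$.
\end{proposition}
\begin{proof}
Meager subsets of a completion of $X$ have meager trace on $X$, so we may assume that $X$ is Polish. Let $I$ be the set of isolated points of $X$. From $X\setminus\overline{I}$, remove the boundaries of the members of a countable base, and then a countable dense subset of what remains. The resulting $\mathsf{G}_\delta$ set $N$ is zero-dimensional, and its compact subsets have empty interior in $N$. So $N$ is either empty or homeomorphic to $\omega^\omega$ (see \cite[Theorem 7.7]{kechris}). Hence $A\cap N$ has the Baire property in $N$, and therefore in $X$. This suffices, because $A\cap I$ is open and $X\setminus(I\cup N)$ is meager.
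\end{proof}

\section{Non-Effros groups in $\mathsf{ZFC}$}\label{section_ZFC}

The link between discontinuous homomorphisms and the Effros property is due to Medini (see \cite[Theorem 3.1]{medini}). We prove the case that we need.

\begin{proposition}[Medini]\label{proposition_graph}
Let $H$ be a group, and let $\varphi:2^\omega\longrightarrow H$ be a discontinuous homomorphism. Then $\Gr(\varphi)$ is not Effros.
\end{proposition}
\begin{proof}
The formula $(x,\varphi(x))\cdot z=x+z$ defines a transitive action of $\Gr(\varphi)$ on the non-meager space $2^\omega$. As $\varphi$ is discontinuous at $0$, the identity of $H$ has a neighborhood $W$ such that $\varphi^{-1}[W]$ is not a neighborhood of $0$. But $\varphi^{-1}[W]=U\cdot 0$, where $U=\Gr(\varphi)\cap(2^\omega\times W)$ is a neighborhood of the identity of $\Gr(\varphi)$.
\end{proof}

\begin{corollary}\label{corollary_AC}
Assume $\AC$. Then there is a discontinuous homomorphism $\chi:2^\omega\longrightarrow 2$, and its graph is not Effros.
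\end{corollary}
\begin{proof}
Extend $E$ to a basis of $2^\omega$, and let $\chi$ be the linear map that takes the value $1$ on every element of this basis. It is discontinuous because $\mathbf{e}_n\to 0$, so Proposition~\ref{proposition_graph} applies.
\end{proof}

\section{Positive results}\label{section_positive}

The following is \cite[Theorem 4.3]{medini}. Its proof amounts to using twice that a non-meager open set cannot be covered by finitely many meager sets.

\begin{theorem}\label{theorem_positive}
Suppose that a group $G$ acts transitively on a non-meager space $X$, and that $Vx$ has the Baire property in $X$ whenever $V\subseteq G$ is open and $x\in X$. Then $G$ acts micro-transitively.
\end{theorem}
\begin{proof}
Non-empty open subsets of $X$ are non-meager, since countably many translates of any one of them cover $X$. Let $U$ be a neighborhood of the identity, and choose an open neighborhood $V$ of the identity with $V^{-1}=V$ and $V^4\subseteq U$.

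\smallskip
\noindent\textbf{Claim.} Each $x\in X$ has an open neighborhood in which $V^2x$ is comeager.

\noindent\textit{Proof of the Claim.} Countably many left translates of $V$ cover $G$, so countably many translates of $Vx$ cover $X$. Thus $Vx$ is non-meager. Having the Baire property, it is comeager in some non-empty open set $W$. Since $W$ is non-meager, there is $v\in V$ with $vx\in W$. Then $x\in v^{-1}W$, and $V^2x\supseteq v^{-1}Vx$ is comeager in $v^{-1}W$. $\blacksquare$
\smallskip

Fix $x\in X$, and let $O$ be a neighborhood of $x$ as in the Claim. Given $y\in O$, let $O'$ be a neighborhood of $y$ as in the Claim. Both $V^2x$ and $V^2y$ are comeager in the non-empty open set $O\cap O'$, so they intersect. Hence $y\in V^4x\subseteq Ux$. This shows that $O\subseteq Ux$.
\end{proof}

\begin{corollary}\label{corollary_BP}
Under $\BP$, hence also under $\AD$, all groups are Effros.
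\end{corollary}
\begin{proof}
By Proposition \ref{proposition_BP}, Theorem \ref{theorem_positive} applies to every transitive action on a non-meager space.
\end{proof}

\section{Coding by branches}\label{section_coding}

The natural definition of the group generated by a coanalytic set is only $\bS^1_2$, since it asks for the existence of suitable generators. If the generators can be read off from their sum, then a universal quantifier can be used instead. The lemma below arranges this, and it takes the place of all the recursion theory in \cite{medini}.

Identify $P$ with $(2\times 2)^\omega$, and let $S=(2\times 2)^{<\omega}$. For $c\in P$, let $\delta(c)\in 2^S$ be the characteristic function of the branch $\{c\re n:n\in\omega\}$. Notice that $\delta:P\longrightarrow 2^S$ is continuous, and that $\delta(c)(\varnothing)=1$ for every $c$. Given $C\subseteq P$, set
$$
G_C=\big\langle\{(\pi(c),\delta(c)):c\in C\}\big\rangle\subseteq 2^\omega\times 2^S.
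$$

\begin{lemma}\label{lemma_coding}
If $C\subseteq P$ is coanalytic, then so is $G_C$.
\end{lemma}
\begin{proof}
The group $G_P$ is $\sigma$-compact, because for each $k\in\omega$ the sums of $k$ generators form a continuous image of $P^k$. For $y\in 2^S$, set
$$
D(y)=\{c\in P:y(c\re n)=1\text{ for all but finitely many }n\}.
$$
The relation $c\in D(y)$ is clearly Borel in $(c,y)$.

Suppose that $(x,y)=\sum_{d\in F}(\pi(d),\delta(d))$, where $F\subseteq P$ is finite, and let $c\in P$. Once $n$ is large enough, no element of $F\setminus\{c\}$ extends $c\re n$. For such $n$, we have $y(c\re n)=1$ if $c\in F$, and $y(c\re n)=0$ otherwise. Therefore $F=D(y)$.

Since the elements of $G_P$ are the sums of this form, and the elements of $G_C$ are those with $F\subseteq C$, it follows that
$$
(x,y)\in G_C\quad\text{iff}\quad (x,y)\in G_P\text{ and }\forall c\in P\,\big(c\notin D(y)\text{ or }c\in C\big).
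$$
The right-hand side is coanalytic.
\end{proof}

\section{A counterexample under $\VL$}\label{section_L}

We will use $\VL$ only through the following routine fact.

\begin{lemma}\label{lemma_basis}
Assume $\VL$. Then $2^\omega$ has a $\bS^1_2$ basis $B$ with $E\subseteq B$.
\end{lemma}
\begin{proof}
Let $\prec$ and $R$ be as in Theorem \ref{theorem_godel}. Set $B=E\cup A$, where
$$
A=\big\{x\in 2^\omega:x\notin\langle E\cup\{y:y\prec x\}\rangle\big\}.
$$
Induction along $\prec$ shows that every $x\in 2^\omega$ belongs to $\langle B\rangle$. A non-empty finite subset of $B$ with sum $0$ would have to meet $A$, because $E$ is independent, and its $\prec$-largest element in $A$ would violate the definition of $A$. So $B$ is a basis.

For every $x$ other than the $\prec$-least element,
$$
x\in A\quad\text{iff}\quad\exists z\,\big((x,z)\in R\text{ and }x\notin\langle E\cup\{z_n:n\in\omega\}\rangle\big).
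$$
The last condition is a countable conjunction of open conditions on $(x,z)$. Hence $A$ is $\bS^1_2$, and so is $B$.
\end{proof}

\begin{theorem}\label{theorem_L}
Assume $\VL$. Then some homomorphism from $2^\omega$ to $2^\omega$ is discontinuous and has coanalytic graph.
\end{theorem}
\begin{proof}
Let $B$ be given by Lemma \ref{lemma_basis}. By Theorem \ref{theorem_kondo}, there is a coanalytic $C\subseteq P$ that $\pi$ maps bijectively onto $B$. As $B$ is a basis, there is a unique linear map $\varphi:2^\omega\longrightarrow 2^S$ such that
$$
\varphi(\pi(c))=\delta(c)\quad\text{for every }c\in C.
$$
Then $\Gr(\varphi)=G_C$, which is coanalytic by Lemma \ref{lemma_coding}. Furthermore, $\varphi$ is discontinuous, because $\mathbf{e}_n\to 0$ while $\varphi(\mathbf{e}_n)(\varnothing)=1$ for every $n$. It only remains to identify $2^S$ with $2^\omega$.
\end{proof}

\begin{corollary}\label{corollary_L}
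Assume $\VL$. Then there is a discontinuous homomorphism $2^\omega\longrightarrow 2^\omega$ whose graph is a coanalytic non-Effros group.
\end{corollary}
\begin{proof}
Apply Proposition \ref{proposition_graph} to the homomorphism given by Theorem \ref{theorem_L}.
\end{proof}

The proof of Theorem \ref{theorem_main} is now complete.\footnote{\,The graph constructed in \cite{medini} is also dense. To obtain this as well, redefine $\varphi$ on the basis vectors in $E$ so that $\{\varphi(\mathbf{e}_n):n\in\omega\}$ is dense in $2^S$. The new graph is a countable union of translates of $G_{C\setminus\pi^{-1}[E]}$, so it is coanalytic. Its closure is a subgroup that contains $\{0\}\times 2^S$ and projects onto $2^\omega$, so it is the whole product.} We end by showing that uniformization can be avoided altogether if one does not insist that the group be a graph.

\begin{proposition}\label{proposition_no_kondo}
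Let $\chi:2^\omega\longrightarrow 2$ be a discontinuous homomorphism, and suppose that some $\bS^1_2$ set $B\subseteq\chi^{-1}(1)$ generates $2^\omega$. Then some coanalytic group is not Effros.
\end{proposition}
\begin{proof}
Take any coanalytic $C\subseteq P$ with $\pi[C]=B$. The group $G_C$ is coanalytic by Lemma \ref{lemma_coding}, and it acts transitively on $2^\omega$ by $(x,y)\cdot z=x+z$. The equation $y(\varnothing)=\chi(x)$ holds for the generators of $G_C$, hence for all $(x,y)\in G_C$. So the open subgroup $U=\{(x,y)\in G_C:y(\varnothing)=0\}$ satisfies $U\cdot 0\subseteq\chi^{-1}(0)$. The latter set is not a neighborhood of $0$, because $\chi$ is discontinuous.
\end{proof}

Under $\VL$, this applies to the basis $B$ of Lemma \ref{lemma_basis}, with $\chi$ defined as in the proof of Corollary \ref{corollary_AC}. It also applies when $B$ is a $\bS^1_2$ non-principal ultrafilter on $\omega$ and $\chi$ is its characteristic function. Thus the existence of such an ultrafilter already yields a coanalytic non-Effros group.

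\end{document}
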